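\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{One-dimensional symmetry, and its failure, for fully nonlinear Allen--Cahn equations with no condition on the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of $|\nabla u|^\alpha\tilde F(D^2u)+f(u)=0$ in $\R^N$, with values in $[-1,1]$, that tend uniformly to $\pm1$ as $x_1\to\pm\infty$. Critical points are allowed. For $-1<\alpha\le0$ we prove that $u$ depends only on $x_1$, for every Lipschitz $f$ vanishing at $\pm1$. For $\alpha>0$ we give a criterion in terms of the length of the one dimensional transitions. In particular, for $|\nabla u|^\alpha\Delta u+u-u^3=0$, Gibbons' conjecture is true if and only if $\alpha\le0$ or $N\le3$.
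\end{abstract}

\section{Introduction}

Gibbons' conjecture asserts that a solution of $\Delta u+u-u^3=0$ in $\R^N$ such that
\begin{equation}\label{lim}
|u|\le1,\qquad \lim_{x_1\to\pm\infty}u(x_1,x')=\pm1\quad\mbox{uniformly in }x'\in\R^{N-1},
\end{equation}
is a function of $x_1$. It was proved by Barlow, Bass and Gui \cite{BBG}, by Berestycki, Hamel and Monneau \cite{BHM} and by Farina \cite{F}. The proof by the sliding method of \cite{BN} has two ingredients. One is the strong comparison principle. The other is the monotonicity of the nonlinearity near $\pm1$, which controls the region where $|x_1|$ is large.

Birindelli and Demengel \cite{BD} extended the result to
\begin{equation}\label{eq}
|\nabla u|^\alpha\tilde F(D^2u)+f(u)=0\quad\mbox{in }\R^N,
\end{equation}
where $\alpha>-1$, $\tilde F$ is uniformly elliptic and homogeneous, and $f$ is ${\cal C}^1$ and nonincreasing near $\pm1$. When $\alpha\ne0$ strong comparison is not available at critical points, and they assume that $|\nabla u|$ is bounded away from zero on every slab $\{b\le x_1\le c\}$. On the basis of a one dimensional example with $\alpha=2$, they suggest that symmetry might be lost without this assumption.

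The abstract framework of Farina and Valdinoci \cite{FV} covers $\alpha=0$. For the Laplacian, Pol\'a\v cik \cite{P} gave a proof by propagating terraces, in which the monotonicity of $f$ is replaced by other conditions at the two limit states. For the $p$-Laplacian, critical points were dealt with by Esposito, Farina, Montoro and Sciunzi \cite{EFMS} when $\frac{2N+2}{N+2}<p<2$, and Le \cite{L2} recently enlarged this range to $\frac32<p<2$; see also \cite{L1}. These works put structural conditions on $f$ and use integral estimates that rely on the divergence form. We know of no result for (\ref{eq}) with $\alpha\neq0$ that allows critical points.

Here we remove the condition on the gradient. When $\alpha\le0$ we remove the monotonicity of $f$ as well; as far as we know, this is new even for the Laplacian.

\begin{theo}\label{main}
Let $N\ge2$, let $\tilde F$ be uniformly elliptic and positively homogeneous of degree one, and let $f$ be Lipschitz on $[-1,1]$ with $f(\pm1)=0$.
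\begin{enumerate}
\item If $-1<\alpha\le0$, every solution of (\ref{eq}), (\ref{lim}) is an increasing function of $x_1$ alone.
\item Let $\alpha>0$, $\tilde F(D^2u)=\Delta u$ and $f(u)=u-u^3$. If $N\le3$, every solution of (\ref{eq}), (\ref{lim}) is a function of $x_1$ alone. If $N\ge4$, there is one which is not.
\end{enumerate}
\end{theo}

Part 1 is Theorem \ref{thsing}. Part 2 is a special case of Theorems \ref{thlow} and \ref{thex}, which concern rotation invariant operators. For $\alpha>0$ and general $\tilde F$, Theorem \ref{thdeg} gives symmetry in all dimensions if the one dimensional transitions have infinite length, or if $u$ is monotone in $x_1$. Theorems \ref{thsing} and \ref{thdeg} contain the main theorem of \cite{BD}, see Remark \ref{contain}.

Let us describe how critical points are avoided. The monotone upper and lower envelopes of $u$ turn out to be exact one dimensional solutions. If they differ, we slide in the direction $x_1$ a translate of $u$, chosen so that a place where $u$ is close to one envelope faces a place where it is close to the other. Contact can then occur only where $u$ almost touches an envelope, and there the gradient does not vanish.

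Several ideas come from earlier work. The strategy of trapping a solution between planar profiles is that of \cite{BH,P}. Writing a solution, or a barrier, as the profile composed with a new function is classical for the Allen--Cahn equation. The threshold $N=4$ is the one of the half-space theorem of Hoffman and Meeks \cite{HM}, since catenoids lie in a slab exactly when $N\ge4$. Half-space theorems for Allen--Cahn and free boundary problems are in \cite{HLSWW}, and catenoidal solutions of such problems were built, by other methods, in \cite{ADW,LWW}. Our example contains a catenoidal layer lying in a slab. For the classical Allen--Cahn equation there is no such solution, even with zero set in a half-space \cite{Lee}.

\section{Assumptions and known results}

Throughout, $N\ge2$, $\alpha>-1$, $p=\alpha+2$, and $F[u]=|\nabla u|^\alpha\tilde F(D^2u)$. We assume that $\tilde F(tX)=t\tilde F(X)$ for $t\ge0$ and that
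$$\M^-(Y)\le\tilde F(X+Y)-\tilde F(X)\le\M^+(Y)$$
for all symmetric matrices $X,Y$, where $\M^\pm$ are the Pucci operators with constants $0<a\le A$. The function $f$ is Lipschitz on $[-1,1]$, vanishes at $\pm1$, and is extended by zero.

The function $h(s)=\tilde F(s\,e_1\otimes e_1)$ is linear on each half-line, with slopes in $[a,A]$. We define the potential $W\in{\cal C}^{1,1}(\R)$ by
$$W(s)=\int_{-1}^sh^{-1}(-f(t))\,dt .$$
For a function $g(x_1)$, equation (\ref{eq}) reads $|g'|^\alpha g''=W'(g)$.

Viscosity solutions are meant as in \cite{BD}: one tests only with functions whose gradient is not zero at the contact point, and where $u$ is locally constant one requires $f(u)\ge0$ for a sub-solution and $f(u)\le0$ for a super-solution. For $\alpha\ge0$ this is equivalent to the usual notion of \cite{CIL} (see \cite{BD,BDL}), which we use when $\alpha>0$. If the requirement on constants is dropped, we speak of (sub-, super-) solutions {\em away from critical points}. By the usual arguments this last notion is stable under locally uniform limits, and a continuous supremum of such sub-solutions is again one.

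Replacing $u$ by $-u(x)$ or by $-u(-x)$ gives an equation of the same type, with data
\begin{equation}\label{sym}
-\tilde F(-X),\qquad -f(-s),\qquad W(-s)-W(1).
\end{equation}

We need the following estimate, \cite[Theorem 1.1]{BDL}, which for $\alpha>0$ is due to Imbert and Silvestre \cite{IS}.

\begin{theo}\label{reg}
There is $\beta\in(0,1)$ such that, if $F[u]=\varphi$ in $B(0,2)$ with $\varphi$ continuous and $|u|,|\varphi|\le M$, then $\|u\|_{{\cal C}^{1,\beta}(B(0,1))}\le C(M,N,a,A,\alpha)$.
\end{theo}

In particular, entire solutions with values in $[-1,1]$ are uniformly bounded in ${\cal C}^{1,\beta}(\R^N)$.

\section{Comparison principles}

The first statement is the local strong comparison principle of \cite{BD}, for a Lipschitz nonlinearity.

\begin{prop}\label{strong}
Let $\bar f$ be Lipschitz on $\R$, and let $u\le v$ be ${\cal C}^1$ solutions of $F[w]+\bar f(w)=0$ away from critical points, in a neighborhood of $x_0$. If $u(x_0)=v(x_0)$ and $\nabla u(x_0)\ne0$, then $u=v$ near $x_0$.
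\end{prop}

\pf The gradients agree at $x_0$, so both stay away from zero in a small ball. There $\tilde F(D^2u)=-\bar f(u)|\nabla u|^{-\alpha}$ in the usual viscosity sense, with a continuous right hand side, and likewise for $v$. Subtracting these uniformly elliptic equations, by \cite[Theorem 3.2]{CIL}, gives
$$\M^-(D^2(v-u))\le C\big(|\nabla(v-u)|+v-u\big).$$
The strong maximum principle concludes. \fin

\begin{lem}\label{double}
Let $\alpha>0$. Let $u,v,\varphi_1,\varphi_2$ be bounded and Lipschitz on $\R^N$, with $F[u]\ge\varphi_1$ and $F[v]\le\varphi_2$ in an open set $\Omega$. Suppose that $\mu:=\sup_\Omega(u-v)>\sup_{\partial\Omega}(u-v)$, where $\sup\emptyset=-\infty$. Then there are $x_k\in\Omega$ such that
$$(u-v)(x_k)\to\mu,\qquad\limsup\,(\varphi_1-\varphi_2)(x_k)\le0 .$$
\end{lem}

\pf Let $(x,y)$ maximize $u(x)-v(y)-\frac{|x-y|^2}{2\eps}-\eta\sqrt{1+|x|^2}$ on $\overline\Omega\times\overline\Omega$. Then $|x-y|\le C\eps$, and $(u-v)(x)\to\mu$ as $\eps,\eta\to0$. Hence $x,y\in\Omega$ for small $\eps,\eta$. With $q=(x-y)/\eps$, \cite[Theorem 3.2]{CIL} gives matrices $X\le Y$, of norm at most $3/\eps$, such that
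$$|q+O(\eta)|^\alpha\tilde F(X+O(\eta))\ge\varphi_1(x),\qquad|q|^\alpha\tilde F(Y)\le\varphi_2(y).$$
Subtract, and let first $\eta\to0$ and then $\eps\to0$. \fin

For $\alpha>0$ we shall work under the following condition.
\begin{itemize}
\item[(W)] $W\ge0$, the set $Z=\{s\in[-1,1]:W(s)=0\}$ is finite and contains $\pm1$, and $f$ is nonincreasing near each point of $Z$.
\end{itemize}
We call $\delta>0$ {\em admissible} if the intervals $I_\zeta=[\zeta-2\delta,\zeta+2\delta]\cap[-1,1]$, $\zeta\in Z$, are disjoint and $f$ is nonincreasing on each of them. Since $f(\zeta)=0$ and $\zeta$ is the only zero of $W$ in $I_\zeta$,
\begin{equation}\label{sign}
(s-\zeta)f(s)<0\quad\mbox{for }s\in I_\zeta\setminus\{\zeta\}.
\end{equation}
We set $K_\delta=\{s\in[-1,1]:{\rm dist}(s,Z)\ge\delta\}$.

\begin{prop}\label{weak}
Assume $\alpha>0$ and (W), and let $\delta$ be admissible. Let $\Omega$ be open and let $u,v:\R^N\to[-1,1]$ be Lipschitz, respectively a sub- and a super-solution of (\ref{eq}) in $\Omega\cap\{u>v\}$. Suppose that $u\le v$ on $\partial\Omega$, that $u\le v+\delta$ in $\Omega$, and that $u\le v$ on one of the two sets $\Omega\cap\{u\in K_\delta\}$, $\Omega\cap\{v\in K_\delta\}$. Then $u\le v$ in $\Omega$.
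\end{prop}

\pf At each point of $\Omega\cap\{u>v\}$, the values of $u$ and $v$ lie in the same $I_\zeta$. This splits that set into disjoint open sets $O_\zeta$, with $u=v$ on $\partial O_\zeta$. Suppose that $O_\zeta\ne\emptyset$, and let $\Phi(s)=s-\frac\eta2(s-\zeta)^2$ with $\eta>0$ small. As $\Phi$ is increasing and concave on $[-1,1]$,
$$F[\Phi(v)]\le-\Phi'(v)^{1+\alpha}f(v)\quad\mbox{in }O_\zeta .$$
For small $\eta$, Lemma \ref{double} applies to $u$ and $\Phi(v)$ in $O_\zeta$. Along a subsequence $u(x_k)\to s$ and $v(x_k)\to t$, where $s>t$ belong to $I_\zeta$ and
$$\big(1-\eta(t-\zeta)\big)^{1+\alpha}f(t)\le f(s)\le f(t).$$
If $t\ne\zeta$, the left hand side is larger than $f(t)$ by (\ref{sign}). If $t=\zeta$, then $f(s)=0$, against (\ref{sign}). \fin

\section{Proof of the one dimensionality}

We now state the results that hold in every dimension.

\begin{theo}\label{thsing}
Let $-1<\alpha\le0$ and let $u$ satisfy (\ref{eq}) and (\ref{lim}). Then $W(1)=0$, $W>0$ in $(-1,1)$, and $u(x)=g(x_1)$ with $g'=(pW(g))^{1/p}>0$.
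\end{theo}

\begin{theo}\label{thdeg}
Let $\alpha>0$, and let $f$ be nonincreasing near each point where $W$ attains its minimum over $[-1,1]$. Let $u$ satisfy (\ref{eq}) and (\ref{lim}). Then (W) holds. Define
$$\ell=\min_J\int_J(pW(s))^{-1/p}\,ds\in(0,+\infty],$$
where $J$ runs over the components of $[-1,1]\setminus Z$. Then $u$ is a nondecreasing function of $x_1$ alone in each of the following cases:
\begin{enumerate}
\item $\ell=+\infty$;
\item $u$ is nondecreasing in $x_1$;
\item each level set $\{u=s\}$, $s\notin Z$, lies in a slab $\{b\le x_1\le c\}$ with $c-b<\ell$.
\end{enumerate}
\end{theo}

Both proofs start from the envelopes
$$U(t)=\sup_{\{x_1\le t\}}u,\qquad V(t)=\inf_{\{x_1\ge t\}}u .$$
They are Lipschitz and nondecreasing, they tend to $\pm1$ at $\pm\infty$, and $V(x_1)\le u(x)\le U(x_1)$. The next result requires no monotonicity of $f$.

\begin{prop}\label{env}
Let $\alpha>-1$ and let $u$ satisfy (\ref{eq}) and (\ref{lim}). Then $W(1)=0$, $W\ge0$, and $W>0$ almost everywhere in $(-1,1)$. Both $U$ and $V$ are ${\cal C}^1$ solutions of $g'=(pW(g))^{1/p}$.
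\end{prop}

\pf Being a supremum of translates of $u$, the function $U(x_1)$ is a sub-solution away from critical points. We use this as follows.
\begin{itemize}
\item[$(*)$] If $P$ is ${\cal C}^1$, $P>0$ and $P'<W'$ near $U(t)$, and if $\Theta'=(pP)^{-1/p}$, then $\psi(\tau)=\Theta(U(\tau))-\tau$ has no local maximum at $t$.
\end{itemize}
Indeed, otherwise $\varphi=\Theta^{-1}(\cdot+\psi(t))$ would touch $U$ from above at $t$, with $\varphi'>0$ and $(\varphi')^\alpha h(\varphi'')=h(P'(\varphi))<-f(\varphi)$.

Let $D$ be the set of values $U(t)$ at the points where $U'(t)$ exists and is positive. Since $U$ is Lipschitz, $[-1,1]\setminus D$ is a null set, and so is its image by $W$. Thus, for almost every $c$, all the solutions of $W(s)=c$ in $[-1,1]$ belong to $D$.

Let $U$ be differentiable at $t_0$, let $s_0=U(t_0)$, and take
$$P(s)=W(s)-\min_{[s_0,1]}W+\eps(2-s),$$
which is positive on $[s_0,1]$. Then $\psi\to-\infty$ at $+\infty$, so $(*)$ forces $\psi'(t_0)\le0$. Letting $\eps\to0$,
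\begin{equation}\label{upper}
U'(t_0)^p\le p\Big(W(s_0)-\min_{[s_0,1]}W\Big).
\end{equation}
Suppose that $\min_{[-1,1]}W<W(1)$. For almost every $c$ between these two numbers, the largest solution $s_0<1$ of $W(s)=c$ belongs to $D$. But the right hand side of (\ref{upper}) vanishes for this $s_0$, a contradiction. So $W\ge W(1)$, and by (\ref{sym}) also $W\ge W(-1)=0$. Hence $W(1)=0$, and (\ref{upper}) becomes $(U')^p\le pW(U)$. In particular $W>0$ on $D$.

For the opposite inequality, let $U$ be differentiable at $t_1$, with $s_1=U(t_1)$ and $W(s_1)>0$. For almost every $c\in(0,W(s_1))$, the largest solution $s_0<s_1$ of $W(s)=c$ is of the form $U(t_0)$, with $t_0<t_1$ and $U'(t_0)>0$. The function $P(s)=W(s)-c+\eps(2-s)$ is positive on $[s_0,s_1]$, and $\psi'(t_0)>0$ for small $\eps$. By $(*)$, $\psi'(t_1)\ge0$. So $U'(t_1)^p\ge p(W(s_1)-c)$, and we let $c\to0$.

Thus $U'=(pW(U))^{1/p}$ almost everywhere, hence everywhere. The statement for $V$ follows from (\ref{sym}). \fin

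For a component $J$ of $\{W>0\}$, let $G_J$ be a primitive of $(pW)^{-1/p}$ on $J$. By Proposition \ref{env} there are numbers $z_J^-\le z_J^+$ such that, for $s\in J$,
$$U(t)=s\iff t=G_J(s)+z_J^-,\qquad V(t)=s\iff t=G_J(s)+z_J^+ .$$
Consequently
\begin{equation}\label{phase}
z_J^-\le z(x):=x_1-G_J(u(x))\le z_J^+\quad\mbox{whenever }u(x)\in J .
\end{equation}
For $s\in J$, the smallest slab $\{b\le x_1\le c\}$ containing $\{u=s\}$ has width exactly $z_J^+-z_J^-$. Indeed, by (\ref{lim}) this level set meets $\{x_1\le t\}$ if $U(t)>s$, and meets $\{x_1\ge t\}$ if $V(t)<s$.

In both theorems there will be finitely many components, and we set $d=\max_J(z_J^+-z_J^-)$. Then
\begin{equation}\label{UV}
V(t+d)\ge U(t)\quad\mbox{for all }t,
\end{equation}
since a value $s\in J$ with $V(t+d)<s<U(t)$ would give $d<z^+_J-z^-_J$. So it is enough to prove that $d=0$. The next lemma selects the translate to be slid.

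\begin{lem}\label{shift}
Let $0<\eps<d$. There is $\xi=(\sigma,\xi')$, with $d-\eps<\sigma\le d$, such that $\sigma$ is the least number for which
$$u(\cdot+(t,\xi'))\ge u\ \mbox{ in }\R^N\quad\mbox{for all }t\ge\sigma .$$
\end{lem}

\pf By (\ref{UV}), the inequality holds for all $\xi'$ and all $t\ge d$. Take $J$ with $z_J^+-z_J^-=d$, and $t_0$ with $U(t_0)\in J$. Then $U(t_0)=V(t_0+d)>V(t_0+d-\eps)$. So there are $x,y$ with $x_1\le t_0$, $y_1\ge t_0+d-\eps$ and $u(y)<u(x)$. For $\xi'=y'-x'$ the inequality fails at $t=y_1-x_1\ge d-\eps$. \fin

We shall also use an elementary fact. If $z\ge z^-$ in $B(x,\rho)$ and $\nabla z$ has $\beta$-H\"older seminorm at most $C$ there, Taylor's formula gives $|\nabla z(x)|\le(z(x)-z^-)/\tau+C\tau^\beta$ for $0<\tau<\rho$. Hence there is $\eps_0=\eps_0(\rho,C,\beta)>0$ such that
\begin{equation}\label{interp}
z(x)\le z^-+\eps_0\quad\Longrightarrow\quad|\nabla z(x)|\le\tfrac12 .
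\end{equation}

\noindent{\em Proof of Theorem \ref{thsing}.} Since $W$ is nonnegative and ${\cal C}^{1,1}$ on $\R$, we have $|W'|\le C\sqrt W$. As $p\le2$, the function $W^{1/p}$ is Lipschitz. By uniqueness for its differential equation, $g:=U$ never takes a value where $W$ vanishes. So $W>0$ in $(-1,1)$, and $g$ is a ${\cal C}^2$ diffeomorphism from $\R$ onto $(-1,1)$. Moreover
\begin{equation}\label{kappa}
\frac{|g''|}{g'}=|W'(g)|\,(pW(g))^{\frac1p-1}\le C\,W(g)^{\frac1p-\frac12}\le C_1 .
\end{equation}
Let $w=g^{-1}(u)$ and $z=x_1-w$, so that $0\le z\le d$ in $\R^N$.

\medskip\noindent{\bf Claim 1:} $z$ is bounded in ${\cal C}^{1,\beta}(\R^N)$.

For $y\in\R^N$ put $\lambda=g'(w(y))$ and
$$w_y(x)=w(x+y)-w(y),\qquad g_y(t)=\frac{g(w(y)+t)-u(y)}{\lambda},$$
$$u_y=g_y(w_y)=\frac{u(\cdot+y)-u(y)}\lambda,\qquad f_y(s)=\frac{f(u(y)+\lambda s)}{\lambda^{1+\alpha}} .$$
Then $F[u_y]+f_y(u_y)=0$ and $|w_y(x)-x_1|\le d$. By (\ref{kappa}),
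$$g_y(0)=0,\qquad e^{-C_1|t|}\le g_y'(t)\le e^{C_1|t|},\qquad|g_y''|\le C_1g_y',\qquad|f_y(0)|\le AC_1 .$$
The Lipschitz constant of $f_y$ is $\lambda^{-\alpha}{\rm Lip}(f)$, which is bounded because $\alpha\le0$ and $g'$ is bounded. So $u_y$ and $f_y(u_y)$ are locally bounded, uniformly in $y$. By Theorem \ref{reg}, $u_y$ is bounded in ${\cal C}^{1,\beta}(B(0,1))$ uniformly in $y$, and so is $w_y=g_y^{-1}(u_y)$. This proves the claim.

\medskip\noindent{\bf Claim 2:} $d=0$.

Suppose that $d>0$. Let $\eps_0$ correspond in (\ref{interp}) to the bound of Claim 1, fix $\eps<\min(\eps_0,d)$, and take $\xi$ from Lemma \ref{shift}. Since $w$ is Lipschitz and $\sigma$ is minimal, there are $y_k$ with $w(y_k+\xi)-w(y_k)\to0$.

Along a subsequence, $z(\cdot+y_k)\to\bar z$ and $g_{y_k}\to\bar g$ in ${\cal C}^1_{loc}$, with $\bar g'>0$, and $f_{y_k}$ converges locally uniformly to a Lipschitz function $\bar f$. The limit of $u_{y_k}$ is
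$$\bar u(x)=\bar g\big(x_1-\bar z(x)+\bar z(0)\big).$$
It solves $F[\bar u]+\bar f(\bar u)=0$ away from critical points, and $\bar u(\cdot+\xi)\ge\bar u$. The contact set
$$\{x:\bar u(x+\xi)=\bar u(x)\}=\{x:\bar z(x+\xi)=\bar z(x)+\sigma\}$$
is closed and contains $0$. At each of its points $\bar z\le d-\sigma<\eps_0$, so $|\nabla\bar z|\le\frac12$ by (\ref{interp}), and $\nabla\bar u\ne0$. By Proposition \ref{strong} the contact set is open, hence it is $\R^N$. This is impossible, since $\sigma>0$ and $\bar z$ is bounded. \fin

\noindent{\em Proof of Theorem \ref{thdeg}.} By Proposition \ref{env}, $Z$ is the set of minimum points of $W$ in $[-1,1]$, and it has measure zero. As $W$ is convex near each of these points, they are isolated. So (W) holds.

Suppose that $d>0$. We show that $u$ is not monotone in $x_1$ and that $d\ge\ell$. This excludes the three cases.

Fix an admissible $\delta$. Every locally uniform limit $\bar u$ of translates $u(\cdot+(0,y'_k))$ lies between $V$ and $U$, so $\bar z=x_1-G_J(\bar u)$ satisfies (\ref{phase}). Around each point where $\bar u\in J\cap K_\delta$, the function $\bar z$ is defined and bounded in ${\cal C}^{1,\beta}$ on a ball, with a radius and a bound independent of the point, of $J$ and of $\bar u$. Let $\eps_0$ be the corresponding constant in (\ref{interp}). Fix $\eps<\min(\eps_0,d/2)$ and take $\xi$ from Lemma \ref{shift}.

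The infimum of $u(\cdot+\xi)-u$ on $\{u\in K_\delta\}$ is zero. Otherwise Proposition \ref{weak} would apply in $\R^N$ to $u$ and $u(\cdot+(t,\xi'))$ for all $t$ close to $\sigma$, against the minimality of $\sigma$. Since $x_1$ is bounded on $\{u\in K_\delta\}$, we obtain a limit $\bar u$ as above, with $\bar u(\cdot+\xi)\ge\bar u$, and a component $J$, such that
$$\Gamma=\{x:\ \bar u(x+\xi)=\bar u(x)\in[s_1,s_2]\}\ne\emptyset,\qquad\mbox{where }[s_1,s_2]=J\cap K_\delta .$$
For $x\in\Gamma$ we have $\bar z(x+\xi)=\bar z(x)+\sigma$, and therefore
\begin{equation}\label{ends}
\bar z(x)<z_J^-+\eps<\bar z(x+\xi).
\end{equation}
By (\ref{interp}), $\partial_1\bar u>0$ on $\Gamma$. By Proposition \ref{strong}, $\bar u(\cdot+\xi)=\bar u$ in a neighborhood of $\Gamma$. So the map $x\mapsto(\bar u(x),x')$, from $\Gamma$ to $[s_1,s_2]\times\R^{N-1}$, has a relatively open image, by the inverse function theorem. The image is also closed, because $\Gamma$ is closed and $x_1$ is bounded on it. Hence this map is onto.

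Choose $x,y\in\Gamma$ with $\bar u(x)=\bar u(y)=s_1$ and $y'=x'+\xi'$. Moving from $y$ in the direction $e_1$, we remain in $\Gamma$, with $\bar u$ strictly increasing, until we reach a point $y^*$ where $\bar u=s_2$. The point $x+\xi$ is on the same line and $\bar u(x+\xi)=s_1$. By (\ref{ends}), $\bar z(y)<\bar z(x+\xi)$, so $x+\xi$ lies beyond $y$. It must then lie beyond $y^*$.

Thus $\bar u$ is not monotone in $x_1$, and neither is $u$. Moreover
$$G_J(s_2)+z_J^-\le y_1^*<x_1+\sigma\le G_J(s_1)+z_J^+ ,$$
so that $d>\int_{J\cap K_\delta}(pW)^{-1/p}$. Letting $\delta\to0$ gives $d\ge\ell$. \fin

\begin{rema}\label{contain}{\rm
Suppose, as in \cite{BD}, that $f$ is nonincreasing near $\pm1$ and that $|\nabla u|$ has a positive lower bound on every slab. Then $U>-1$, as $u$ is not constant on a half-space. For each $t$, a sequence realizing the supremum $U(t)$ therefore has bounded first coordinate. It yields a limit of translates of $u$ that touches $U(x_1)$ from below at a point where $U(x_1)=U(t)$. So $U'\ne0$ at that point, that is, $W(U(t))>0$. Hence $Z=\{\pm1\}$ and $\ell=+\infty$. For $\alpha>0$, the theorem of \cite{BD} is thus contained in case 1 of Theorem \ref{thdeg}.}
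\end{rema}

\section{Transitions of finite length and existence of non planar solutions}

In this section $r=|x'|$, and we assume:
\begin{itemize}
\item[(D)] $\alpha>0$, $\tilde F(O^TXO)=\tilde F(X)$ for every orthogonal matrix $O$, (W) holds with $Z=\{\pm1\}$, and $\ell=\int_{-1}^1(pW)^{-1/p}<\infty$.
\end{itemize}
For $|\nabla u|^\alpha\Delta u+u-u^3=0$ we have $a=A=1$ and $W=\frac14(1-s^2)^2$, so (D) holds for every $\alpha>0$.

\begin{theo}\label{thlow}
Assume (D), and either $N=2$, or $N=3$ and $\tilde F={\rm tr}$. Then every solution of (\ref{eq}), (\ref{lim}) depends only on $x_1$.
\end{theo}

\begin{theo}\label{thex}
Assume (D) and $N>2+A/a$. Then (\ref{eq}) has a solution with values in $[-1,1]$, equal to $-1$ for $x_1\le-M$ and to $1$ for $x_1\ge M$, for some $M$, which is not a function of $x_1$ alone.
\end{theo}

Fix an admissible $\delta$. Let $g\in{\cal C}^1(\R)$ be the solution of $g'=(pW(g))^{1/p}$ equal to $-1$ on $(-\infty,0]$ and to $1$ on $[\ell,\infty)$. On $(0,\ell)$ put $\kappa=g''/g'=W'(g)(pW(g))^{1/p-1}$. Then
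\begin{equation}\label{blow}
\kappa(0^+)=+\infty,\qquad\kappa(\ell^-)=-\infty .
\end{equation}
Indeed, for $s=g(t)$ near $-1$, the convexity of $W$ gives $W'(s)\ge W(s)/(1+s)$ and $t\ge(1+s)(pW(s))^{-1/p}$. Hence $\kappa(t)\ge1/(pt)$. The other end is symmetric.

Our barriers have the form $g(\phi)$, with $\phi$ locally Lipschitz, and ${\cal C}^2$ in $\{0<\phi<\ell\}$. In that set, homogeneity and rotation invariance give $F[g(\phi)]+f(g(\phi))=g'(\phi)^{1+\alpha}E[\phi]$, where
\begin{equation}\label{E}
|\nabla\phi|^\alpha\M^-(D^2\phi)\le E[\phi]-(|\nabla\phi|^p-1)\,h(\kappa(\phi))\le|\nabla\phi|^\alpha\M^+(D^2\phi).
\end{equation}
At all other points $g(\phi)$ is differentiable with zero gradient and $f(g(\phi))=0$, so both viscosity inequalities hold. Where $E[\phi]>0$ (respectively $E[\phi]<0$), the function $g(\phi)$ is a strict classical sub-solution (super-solution), and cannot touch a solution from below (above).

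\medskip
\noindent{\em Proof of Theorem \ref{thlow}.} We show that the transitions of $u$ are planar, one after the other.

\medskip\noindent{\bf Claim:} Let $u\not\equiv-1$ be an entire solution with values in $[-1,1]$, equal to $-1$ for $x_1\le t_0$. Then there is $t_1\ge t_0$ such that $u=g(x_1-t_1)$ for $x_1\le t_1+\ell$.

We have $u\le g(x_1-t_0+\ell)$. Let $t_1$ be the largest number such that $u\le g(x_1-t_1)$, and translate so that $t_1=0$. By Proposition \ref{strong}, either the claim holds or
\begin{equation}\label{strict}
u<g(x_1)\quad\mbox{in }\{0<x_1<\ell\}.
\end{equation}
Assume (\ref{strict}). Let $\gamma(x')\ge0$ be smooth and equal, for $r\ge3$, to $\log r$ if $N=2$ and to $\log\log r$ if $N=3$. Let $\omega(x')>0$ be smooth and equal to $|\nabla\gamma|^2$ for $r\ge3$. Then $\omega$ and $D^2\gamma$ are bounded and, with $a=A=1$ when $N=3$,
$$|\nabla\gamma|^2+|\nabla\omega|+|D^2\omega|\le C\omega,\qquad\M^+(D^2\gamma)=-a\omega\ \mbox{ for }r\ge3 .$$
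Take $0\le\chi\in{\cal C}_c^\infty(\R)$ with $\chi'=-1$ near $0$ and $\chi'=1$ near $\ell$. For $t\ge0$, $\theta\in(0,1)$, and $\eps>0$ small compared with $\theta$, set
$$y=x_1+\eps\gamma(x')-t,\qquad\phi=y+\eps\theta\,\omega(x')\chi(y),\qquad v_t=g(\phi).$$
Then $|\nabla\phi|^p-1=\eps\omega\,(p\theta\chi'(y)+O(\eps))$ and $D^2\phi=\eps D^2\gamma+O(\eps\theta\omega)$. By (\ref{E}),
$$\frac{E[\phi]}{\eps\omega}\le|\nabla\phi|^\alpha\Big(\frac{\M^+(D^2\gamma)}{\omega}+C\theta\Big)+\big(p\theta\chi'(y)+O(\eps)\big)h(\kappa(\phi)).$$
The last term is at most $-\theta|h(\kappa(\phi))|$ when $\phi$ is in a fixed neighborhood of $\{0,\ell\}$, and at most $C\theta$ otherwise. We can therefore fix $\theta$ so small that $E[\phi]<0$ for $r\ge3$. By (\ref{blow}), there is then $\eta>0$, independent of $\eps$ and $t$, such that $E[\phi]<0$ also when $r\le3$ and $\phi\notin[\eta,\ell-\eta]$.

Let $Q=\{\eta/2\le x_1\le\ell-\eta/2,\ r\le3\}$. By (\ref{strict}) and compactness, there is $\tau>0$ such that, for $0\le t\le\tau$ and all small $\eps$,
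$$v_t>u\ \mbox{ in }Q,\qquad E[\phi]<0\ \mbox{ in }\{0<\phi<\ell\}\setminus Q .$$
We have $v_0\ge g(x_1)\ge u$. Suppose that $v_t\ge u$ for some $t\in[0,\tau)$. Then $v_t>u$ wherever $|v_t|<1$. The part of $\{v_t\in K_{\delta/2}\}$ lying in $\{x_1\ge0\}$ is compact, because $\gamma\to\infty$, and on the remaining part $u=-1$. So $v_t-u$ has a positive lower bound on $\{v_t\in K_{\delta/2}\}$. Since $v_{t'}\to v_t$ uniformly as $t'\to t$, Proposition \ref{weak} gives $v_{t'}\ge u$ for $t'>t$ close to $t$.

Hence $v_\tau\ge u$. Letting $\eps\to0$ we get $u\le g(x_1-\tau)$, against the choice of $t_1$. The claim is proved.

\medskip
Now let $u$ satisfy (\ref{lim}). By Proposition \ref{env}, $U$ and $V$ are translates of $g$. So $u=\pm1$ outside a slab, and the claim applies. Let $\tilde u=1$ for $x_1\le t_1+\ell$ and $\tilde u=u$ elsewhere. This is a ${\cal C}^1$ solution, since $u=1$ and $\nabla u=0$ on the dividing hyperplane. If $\tilde u\equiv1$ we are done. If not, we apply the claim to $-\tilde u$, using (\ref{sym}), and repeat. The transitions so found occupy disjoint slabs of width $\ell$ inside a fixed slab, so the process stops. \fin

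The proof of Theorem \ref{thex} combines a Liouville theorem with a fixed point argument. From now on $N>2+A/a$, and all solutions take values in $[-1,1]$.

\begin{lem}\label{core}
Let $v$ be an entire solution.
\begin{enumerate}
\item There is $R_1>0$ such that, if $v\ge1-\delta$ in a ball $B(x_0,R_1)$, then $v(x_0)=1$.
\item If $v$ is independent of $x_1$ and $v=1$ for $r\ge\rho$, with $\rho>0$, then $v\equiv1$.
\end{enumerate}
\end{lem}

\pf 1. Define $\eta$ by $g(\ell-\eta)=1-\delta$, and let $\phi=\ell-\eta|x-x_0|^2/R_1^2$. By (\ref{sign}) and (\ref{blow}), $h(\kappa)\le-c<0$ on $[\ell-\eta,\ell)$. So (\ref{E}) shows that $g(\phi)$ is a sub-solution in the ball when $R_1$ is large. It equals $1-\delta$ on the boundary and takes no value in $K_\delta$ inside. By Proposition \ref{weak}, $v\ge g(\phi)$ in the ball.

2. Let $e$ be a unit vector of $\R^{N-1}$, $\phi=|x'-te|-\rho$ and $b_t=g(\phi)$. Then $E[\phi]\ge a(N-2)/|x'-te|>0$, and $b_0\le v$. If $b_t\le v$, then $v-b_t$ is positive on $\{b_t\in K_{\delta/2}\}$, and has a positive lower bound there by compactness in $x'$. Proposition \ref{weak} gives $b_{t'}\le v$ for $t'$ close to $t$. Hence $b_t\le v$ for all $t$, and we let $t\to\infty$. \fin

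\begin{prop}\label{liou}
Let $v$ be an entire solution, even in $x_1$ and nonincreasing in $|x_1|$. If $v\to1$ as $r\to\infty$, locally uniformly in $x_1$, then $v\equiv1$.
\end{prop}

\pf We slide a barrier shaped like a funnel, with one cylindrical end and one planar end. The condition on $N$ allows us to fix $m$ with $1<m<a(N-2)/A$. Let
$$\gamma(r)=-\int_r^\infty\frac{2s^m}{s^{2m}-1}\,ds,\qquad r>1 .$$
This function increases from $-\infty$ to $0$. The quantity $\nu=\gamma'/\sqrt{1+\gamma'^2}$ equals $2r^m/(1+r^{2m})$. So the graph of $\gamma$ is concave, with curvature $k=-\nu'\in(0,m\nu/r)$.

For $\rho>m\ell$, let $\phi(x_1,r)$ be the distance, in the plane, to the complement of the convex set $\{r>\rho,\ x_1<\rho\gamma(r/\rho)\}$. The boundary of this set has curvature less than $1/\ell$. Along each inner parallel curve at distance less than $\ell$, the coordinate $r$ is therefore strictly increasing. It follows that a point with $0<\phi<\ell$ has a unique nearest boundary point, and that $\phi$ is smooth near it.

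Let $r_0>\rho$, $\nu$ and $k\le m\nu/r_0$ be the radius, the radial component of the inner normal and the curvature at that nearest point. Viewing $\phi$ as a function on $\R^N$, we have $|\nabla\phi|=1$, and the eigenvalues of $D^2\phi$ are $0$, $-k/(1-k\phi)$, and $\nu/(r_0+\nu\phi)$ with multiplicity $N-2$. Thus, for $\rho$ large,
$$E[\phi]\ge\frac\nu{r_0}\Big(\frac{a(N-2)}{1+\ell/\rho}-\frac{Am}{1-m\ell/\rho}\Big)>0 .$$

By part 1 of Lemma \ref{core}, the set $\{v<1,\ |x_1|\le t\}$ is bounded for every $t$. We enlarge $\rho$ so that $v(0,x')=1$ for $r\ge\rho$. Let $\Omega=\{x_1>0\}$ and $b_t=g(\phi(x_1-t,r))$. Since $b_t=-1$ when $x_1\ge t$ or $r\le\rho$, we have $b_t\le v$ on $\partial\Omega$ for all $t$, and $b_0\le v$ in $\Omega$.

Suppose that $b_t\le v$ in $\Omega$, and consider the set $\{x_1\ge0,\ v\in K_\delta\}$. At its points with $x_1=0$ or $x_1\ge t$ we have $b_t=-1\le v-\delta$. Its part with $0\le x_1\le t$ is compact, and contains no interior contact point because $E[\phi]>0$. So $v-b_t$ has a positive lower bound on this set. Proposition \ref{weak} gives $b_{t'}\le v$ in $\Omega$ for $t'$ close to $t$.

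Hence $b_t\le v$ in $\Omega$ for all $t\ge0$. Letting $t\to\infty$, we get $v=1$ for $r>\rho+\ell$. By part 2 of Lemma \ref{core}, the solution $\lim_{x_1\to\infty}v$ is identically $1$. Since it lies below $v$, the proof is complete. \fin

\begin{prop}\label{exist}
For every $\theta\in(-1,1)$ there is an entire solution $v=v(|x_1|,r)$, nonincreasing in $|x_1|$ and nondecreasing in $r$, whose value at the origin is $\theta$.
\end{prop}

\pf Fix $\Lambda>{\rm Lip}(f)$. For a Lipschitz function $v:\R^N\to[-1,1]$, consider
$$-F[w]+\Lambda w=f(v)+\Lambda v\quad\mbox{in }\R^N .$$
The operator is continuous, degenerate elliptic and independent of $x$, and the right hand side is bounded and uniformly continuous. So bounded sub- and super-solutions are ordered, and there is a unique bounded solution $w=Tv$ (\cite[Theorem 5.1]{CIL} and its proof).

The map $T$ preserves order, fixes $\pm1$ and commutes with isometries. We have $Tv\ge v$ if $v$ is a sub-solution of (\ref{eq}), and $Tv\le v$ if it is a super-solution. By Theorem \ref{reg}, $Tv$ is $C_0$-Lipschitz with $C_0$ independent of $v$. We take $C_0\ge\max g'$.

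Let $\cal K$ be the set of $C_0$-Lipschitz functions $v(|x_1|,r)$ with values in $[-1,1]$, nonincreasing in $|x_1|$ and nondecreasing in $r$. It is convex, and compact for locally uniform convergence. By stability and uniqueness, $T$ is continuous on $\cal K$.

Let us check that $T({\cal K})\subset{\cal K}$. Let $H$ be an open half-space and $\pi$ the reflection in its boundary. If $v\le v\circ\pi$ in $H$, then $Tv\le(Tv)\circ\pi$ in $H$. Indeed, if the difference had supremum $\mu>0$, Lemma \ref{double} would give $\Lambda\mu\le0$. For functions of $(|x_1|,r)$, the two monotonicity properties are equivalent to these inequalities for $H=\{x_1>c\}$ and $H=\{x_2<c\}$, $c>0$. So they are preserved.

Fix $R>0$. The function $b=g(r-R)\in\cal K$ is a sub-solution, as in Lemma \ref{core}. For $0\le\lambda<1$ let $\psi_\lambda=g(\frac\lambda{1-\lambda}-|x_1|)$, and let $\psi_1=1$. Each $\psi_\lambda$ is a minimum of two solutions, hence a super-solution. The map $\lambda\mapsto\psi_\lambda$ is continuous from $[0,1]$ to $\cal K$, and $\psi_0=-1$. Let $\Pi$ be the projection of $\R$ onto $[0,1]$. By the Schauder--Tychonoff theorem, the map
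$$(v,\lambda)\mapsto\Big(\min\{\psi_\lambda,\max\{b,Tv\}\},\ \Pi\big(\lambda+\theta-v(0)\big)\Big)$$
has a fixed point $(v,\lambda)$ in ${\cal K}\times[0,1]$.

If $v(0)>\theta$, then $\lambda=0$ and $v\equiv-1$, which is absurd. If $v(0)<\theta$, then $\lambda=1$ and $v=\max\{b,Tv\}$. In that case the iterates $T^jb$ increase to an entire solution, independent of $x_1$, lying between $b$ and $v$. It is identically $1$ by Lemma \ref{core}, which is again absurd. Thus $v(0)=\theta$.

Finally, $v\le\psi_\lambda$ implies $Tv\le T\psi_\lambda\le\psi_\lambda$. As $b=-1$ for $r<R$, we get $v=Tv$ there, so $v$ solves (\ref{eq}) in $\{r<R\}$. We let $R\to\infty$ and use the compactness of $\cal K$. \fin

\noindent{\em Proof of Theorem \ref{thex}.} Choose $\theta\in(1-\delta,1)$ with $W(\theta)<\min_{K_\delta}W$, and let $v$ be given by Proposition \ref{exist}. The locally uniform limit $w(x_1)=\lim_{r\to\infty}v$ is an even ${\cal C}^{1,\beta}$ solution, nonincreasing in $|x_1|$, with $v\le w$. Since $v(0)<1$, Proposition \ref{liou} shows that $w\not\equiv1$. So $c=\lim_{x_1\to\infty}w$ is less than $1$. By stability, $f(c)=0$.

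The function ${\cal H}=|w'|^p/p-W(w)$ is constant. Indeed, on $\{w'\ne0\}$ the function $w$ is a classical solution, so ${\cal H}'=0$ and $|w'|^\alpha w'$ has a bounded derivative there. Hence $|w'|^\alpha w'$ is Lipschitz on $\R$, and ${\cal H}'=0$ also at the zeros of $w'$. Since $w'$ vanishes at $0$ and tends to $0$ at infinity,
$$W(c)=W(w(0))\le W(\theta)<\min_{K_\delta}W .$$
By (\ref{sign}), all the zeros of $f$ in $(-1,1)$ lie in $K_\delta$. Therefore $c=-1$, $w(0)=1$ and ${\cal H}=0$. As $\ell<\infty$, there is $L>0$ such that $w=-1$ for $|x_1|\ge L$. The same is then true of $v$.

Define
$$u(x)=\begin{cases}v(x)&\mbox{if }x_1<L+1,\\ g(x_1-L-1)&\mbox{if }x_1>L .\end{cases}$$
Both expressions equal $-1$ on the overlap, so $u$ is an entire solution. It equals $-1$ for $x_1\le-L$ and $1$ for $x_1\ge L+1+\ell$. Finally $u(0)=\theta<1$, while $u(0,x')\to1$ as $|x'|\to\infty$. \fin

\begin{rema}{\rm
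Two questions are left open for $\alpha>0$. We do not know whether the monotonicity of $f$ can be dropped from Theorem \ref{thdeg}. When $\ell<\infty$, we have found the exact critical dimension only for the Laplacian; for other rotation invariant operators the range $3\le N\le2+A/a$ is not covered.}
\end{rema}

\end{document}
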